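# Universal irregular vectors for the Virasoro algebra and the Painlevé I and II tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagoya proved that Virasoro irregular vectors of ranks $r$ and $r-\frac12$ exist uniquely as formal series in an irregular Verma module of rank $r-1$. We prove existence and uniqueness for a universal family that contains both. The module may have integer or half-integer rank, and the singularity may split into several regular, irregular or ramified points. We also give a closed formula in integer rank and prove exponentiation in the classical limit.

The universal family carries identities from matrix integrals to half-integer rank. We use it to prove that the Fourier sums of the $c=1$ blocks of types $(\frac52)$, $(3)$, $(0,\frac32)$, $(0,2)$ are formal tau functions of Painlevé I, II, II, IV respectively.

## 1. Introduction

### Previous results

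Gaiotto and Teschner [GT] proposed expanding an irregular vector of rank $r$ in a module of rank $r-1$; see also [NU]. Half-integer analogues were proposed in [PP, HNNT]. Iorgov, Iwaki, Lisovyy and Zhuravlov [IILZ] proved existence and uniqueness in rank $\frac52$.

The best general result is Nagoya's theorem [N26]. For every $r\ge2$, the vectors of ranks $r$ and $r-\frac12$ exist uniquely as one-parameter series in a module of rank $r-1$. After a scalar gauge transformation they satisfy the lower Virasoro equations. The two families are constructed by separate recursions. A primary field next to an integer-rank singularity was treated earlier in [N15].

These vectors define conformal blocks of types $(\frac52)$, $(3)$, $(0,\frac32)$ and $(0,2)$, which are the subject of two conjectures.

* At $c=1$ their Fourier sums should be the Painlevé tau function expansions proposed in [BLMST]. This has been checked to low order [NU, PP, PP2]. The Painlevé I case is posed as an open problem in [IILZ], and the Painlevé II expansions are still conjectural in [ILTZ]. Analogous formulas are known for other building blocks: irregular vertex operators for Painlevé IV and V [NN], and topological recursion for Painlevé I [Iw].
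* Their classical limits should exist and give accessory parameters of confluent Heun equations [LN, INS].

### New results

Fix an integer $p\ge1$ and put $r=\lfloor p/2\rfloor+1$. Let $B$ be a commutative $\mathbb C$-algebra containing the central charge $c$ and elements $\lambda_n$ for $p/2\le n\le p$, with $\lambda_p$ invertible. Put $\lambda_n=0$ for all other $n$.

The irregular Verma module $M$ is induced from a vector $v$ with $L_nv=\lambda_nv$ for $n\ge p/2$. Its rank $p/2$ is either $r-1$ or $r-\frac12$. It has a PBW basis of ordered monomials in the $L_n$ with $n<p/2$.

Let $A$ be a commutative $B$-algebra that is complete with respect to an ideal $\mathfrak m$, and put $\widehat M=\varprojlim M\otimes_BA/\mathfrak m^k$. For $f=\sum f_nz^{n+1}\in A[z]$ write $L(f)=\sum f_nL_n$, so that $[L(f),L(g)]=L(f'g-fg')$. For a rational function, $\operatorname{Res}$ denotes the coefficient of $z^{-1}$ in its expansion at infinity.

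**Theorem A.** *Let $P,q\in A[z]$, with $P$ monic of degree $r+1$ and $\deg q\le r$. Suppose that*
$$P\equiv z^{r+1},\qquad q\equiv\sum_{n=r}^{2r}\lambda_nz^{2r-n}\pmod{\mathfrak m}.$$
*For $f\in PA[z]$ put $\chi(f)=\operatorname{Res}(fq/P^2)$.*

*(a) The solutions in $\widehat M$ of*
$$L(f)W=\chi(f)W\qquad(f\in PA[z])$$
*form a free $A$-module of rank one. It is generated by the unique solution $W$ whose $v$-coefficient is $1$. This solution is congruent to $v$ modulo $\mathfrak m$ and commutes with specialization of $(A,\mathfrak m)$.*

*(b) Let $\delta$ be a derivation of $A$, and let $\nabla$ be a $\delta$-connection on $\widehat M$ that commutes with all $L_n$. Let $g\in A[z]$. Suppose that $Df=g'f-gf'-\delta f$ preserves $PA[z]$ and that $\chi(Df)=-\delta\chi(f)$. Then $(L(g)-\nabla)W\in AW$.*

For $P=\prod(z-z_j)^{m_j}$, the equations in (a) say that the stress tensor equals $q/P^2$ up to poles of order $m_j$ at $z_j$. A simple root is a primary field. A root with $m_j\ge2$ is an irregular point of rank $m_j-1$, or of rank $m_j-\frac32$ if $q$ has a simple zero there. Part (b) gives the lower Virasoro equations up to a scalar.

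Theorem A extends Nagoya's theorem in three ways.

1. The module $M$ may have half-integer rank.
2. All $r+1$ eigenvalues may vary independently, so Nagoya's two families become specializations of one vector (§3).
3. There may be several singular points, of any ranks $R_j\in\frac12\mathbb Z_{\ge0}$ with $\sum(\lceil R_j\rceil+1)=r+1$. The vector stays regular when the points collide.

Theorem B (§4) solves Nagoya's integer-rank recursion in closed form, for all parameters. Theorem C (§5) proves exponentiation of his vectors in every rank, and the second conjecture for the four blocks. Theorem D (§6) proves the first conjecture for the four blocks. Its Painlevé I case reads as follows.

**Corollary E.** *Let $s=2(-24T)^{5/4}$. Write the $c=1$ block of rank $\frac52$ as*
$$\mathcal B(\nu,s)=s^{e(\nu)}\exp\Big(-\frac{s^2}{103680}+\frac{\nu s}{60}\Big)\Big(1+\sum_{k\ge1}\mathcal B_k(\nu)s^{-k}\Big).$$
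*Let $G$ be the Barnes function, and put*
$$\tau=\sum_{n\in\mathbb Z}\xi^n\,G(1+\nu+n)\,\mathcal B(\nu+n,s).$$
*Then $H=\partial_T\log\tau$ satisfies the $\sigma$-form of Painlevé I,*
$$H''^2+4H'^3+2TH'-2H=0 .$$

All statements concern formal series, and we do not address summability. Theorem D is for $c=1$; Theorems A–C hold for every central charge.

The obstruction argument in §2 is in the spirit of Airy structures [KS, BBCC]. Screening integrals for irregular vectors appear in [GT, NR], continuation in the number of screenings in [MMS], and sums over filling fractions in [BDE].

## 2. Proof of Theorem A

Put $\widetilde L_n=L_n-\lambda_n$.

**Lemma 1.** *Let $\mathcal N$ be a $B$-module.*

*(i) The joint kernel of the $\widetilde L_n$, $n\ge r$, on $M\otimes\mathcal N$ is $v\otimes\mathcal N$.*

*(ii) Let $u_n\in M\otimes\mathcal N$ for $n\ge r$, almost all zero, satisfy*
$$\widetilde L_mu_n-\widetilde L_nu_m=(m-n)u_{m+n}.\tag{1}$$
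*Then there is a vector $u$ with $u_n=\widetilde L_nu$ for all $n\ge r$.*

*Proof.* Give $\widetilde L_n$ degree $p/2-n$. For $d\in\frac12\mathbb Z$, let $F_d$ be spanned by the words of degree at most $d$ applied to $v\otimes\mathcal N$. We have
$$[\widetilde L_m,\widetilde L_n]=(m-n)\widetilde L_{m+n}+(m-n)\lambda_{m+n}+\tfrac c{12}(m^3-m)\delta_{m+n,0}.$$
Every nonzero term on the right has degree less than $p-m-n$, except $(m-n)\lambda_p$ when $m+n=p$.

Since $\widetilde L_nv=0$ for $n\ge p/2$, reordering shows that $F_d$ is spanned by PBW monomials of degree at most $d$. Hence $F_d=0$ for $d<0$, and the associated graded module is $\mathcal N[y_m:m<p/2]$. For $n\ge r$, that is for $n>p/2$, the operator $\widetilde L_n$ induces
$$(2n-p)\lambda_p\,\partial/\partial y_{p-n}.$$
These are all the partial derivatives, up to units. The symbol of a vector in the joint kernel is therefore constant, which proves (i).

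For (ii), choose $d$ with $u_n\in F_{d+p/2-n}$ for all $n$. The right side of (1) has degree less than $d+p-m-n$. So the symbols of the $u_n$, divided by these units, are the components of a closed polynomial one-form.

By the Poincaré lemma there is $u\in F_d$ such that $u_n-\widetilde L_nu\in F_{d-1/2+p/2-n}$ for all $n$. This new family again satisfies (1). After finitely many steps $d\le0$, and the family vanishes. ∎

*Proof of Theorem A.* For $n\ge r$ put $U_n=L(z^{n-r}P)-\chi(z^{n-r}P)$. Then $U_n\equiv\widetilde L_n\pmod{\mathfrak m}$. Write $P=\sum_{j=0}^{r+1}P_jz^{r+1-j}$. The bracket of two elements of $PA[z]$ lies in $P^2A[z]$, where $\chi$ vanishes. Hence, for $m\ne n$,
$$[U_m,U_n]=(m-n)\sum_jP_jU_{m+n-j}.\tag{2}$$
Also $z^{(r+1)k}\in PA[z]+\mathfrak m^kA[z]$, so $\chi(z^{n-r}P)\in\mathfrak m^k$ for large $n$. Thus each vector of $M\otimes A/\mathfrak m^k$ is killed by almost all $U_n$.

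The vector $v$ is a solution modulo $\mathfrak m$. Suppose that $w\in M\otimes A/\mathfrak m^{k+1}$ has $v$-coefficient $1$ and is a solution modulo $\mathfrak m^k$. The vectors $u_n=U_nw$ lie in $M\otimes\mathfrak m^k/\mathfrak m^{k+1}$, and by (2) they satisfy (1).

Take $u$ as in Lemma 1(ii), with zero $v$-coefficient. Then $w-u$ is a solution modulo $\mathfrak m^{k+1}$. Passing to the limit gives $W$.

By Lemma 1(i), a solution with zero $v$-coefficient that vanishes modulo $\mathfrak m^k$ also vanishes modulo $\mathfrak m^{k+1}$. It is therefore zero. So every solution is a multiple of $W$, and uniqueness gives compatibility with specialization.

For (b), we have
$$[L(g)-\nabla,\ L(f)-\chi(f)]=L(Df)-\chi(Df).$$
Hence $(L(g)-\nabla)W$ is again a solution, and (a) applies. ∎

## 3. One singular point

From now on $r\ge2$, $p=2r-2$, $P=z^{r+1}$ and $c=1+6Q^2$. For a sequence $e=(e_0,e_1,\dots)$ put
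$$E_n(e)=(n+1)Qe_n-\sum_{j=0}^ne_je_{n-j}.$$
Take
$$B=\mathbb C[Q,a,\Delta,c_1,\dots,c_{r-1},c_{r-1}^{-1}],\qquad A=B[[\Lambda_{2r-1},\Lambda_{2r}]],\qquad\mathfrak m=(\Lambda_{2r-1},\Lambda_{2r}),$$
and $\lambda_n=E_n(a,c_1,\dots,c_{r-1},0,\dots)$ for $n\ge r-1$.

Set $\Lambda_n=\lambda_n$ for $r\le n\le2r-2$, and $\Lambda_n=0$ for $n>2r$. No $\Lambda_n$ depends on $a$. Theorem A gives a vector $W$ with $L_nW=\Lambda_nW$ for $n\ge r$.

The Jacobian of $(\Lambda_r,\dots,\Lambda_{2r-2})$ with respect to $(c_1,\dots,c_{r-1})$ is triangular with diagonal entries $-2c_{r-1}$. So the $\partial/\partial\Lambda_n$ for $r\le n\le2r$, taken at fixed $Q,a,\Delta$, are derivations of $A$. Put
$$V_i=\sum_{n=r}^{2r}(n-i)\Lambda_{n+i}\frac{\partial}{\partial\Lambda_n}\qquad(i\ge0).$$
Then $[V_i,V_j]=(j-i)V_{i+j}$, and $V_i=0$ for $i\ge r$.

### Fock realization

Put $J_0=a$, and for $k>0$ put $J_k=\partial_k=\partial/\partial x_k$ and $J_{-k}=-kx_k/2$. The standard operators
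$$L_n=(n+1)QJ_n-\sum_k{:}J_kJ_{n-k}{:}$$
act on $B[x_1,x_2,\dots]\,e^{\sum c_kx_k}$. The assignment $v\mapsto e^{\sum c_kx_k}$ defines a map from $M$ to this module.

Give $x_j$ weight $j$. For $j\ge1$, the operator $L_{r-1-j}$ acts on the polynomial factor as $jc_{r-1}x_j$ plus operators of lower weight. So the map is an isomorphism, and we identify the two modules. From now on we normalize $W$ by $W|_{x=0}=1$.

In this realization $\widehat M$ is unchanged when the $c_k$ are changed by elements of $\mathfrak m$. The $V_i$ act on $\widehat M$, differentiating the exponential as well, and commute with all $L_n$. Theorem A(b) gives $(L_i-V_i)W=\alpha_iW$ with $\alpha_i\in A$. Taking commutators gives
$$V_i\alpha_j-V_j\alpha_i=(j-i)\alpha_{i+j},\qquad\alpha_n=\Lambda_n\ \ (n\ge r).\tag{3}$$

### Two specializations

**Case (H), rank $r-\frac12$.** Pass to $A/(\Lambda_{2r})=B[[t]]$, where $t=\Lambda_{2r-1}$. The $V_i$ descend to this ring.

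**Case (I), rank $r$.** Put $t=C_r$, $C_k=0$ for $k>r$, and
$$A_I=\mathbb C[Q,a,\Delta,C_0,\dots,C_{r-1},C_{r-1}^{-1}][[t]].$$
By Hensel's lemma there is a unique continuous homomorphism $\iota:A\to A_I$ that fixes $Q,a,\Delta$ and satisfies
$$\iota(\Lambda_n)=E_n(C)\quad(n\ge r),\qquad\iota(c_k)\equiv C_k\pmod t .$$
For $n\ge r$, the vector field $\sum_{k\ge1}kC_{k+i}\,\partial/\partial C_k$ sends $E_n(C)$ to $(n-i)E_{n+i}(C)$. So $\iota$ intertwines $V_i$ with this field, which we also call $V_i$.

**Lemma 2.** *The map $\iota$ is injective. This remains true with $Q=0$, with $\Delta=0$, or with both.*

*Proof.* The Jacobian of $(E_r,\dots,E_{2r})$ with respect to $(C_0,\dots,C_r)$ is triangular with diagonal entries $-2t$. By the chain rule, $\ker\iota$ is stable under every $\partial/\partial\Lambda_n$. It lies in $\mathfrak m$, because $A/\mathfrak m\to A_I/(t)$ is injective. So all Taylor coefficients of an element of the kernel vanish. ∎

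An identity in $A$ can therefore be checked in integer rank, and it then holds in half-integer rank.

A *gauge* is a solution $\sigma_i$ of (3) that is independent of $a$ and may have poles at $t=0$. In case (I) we use $\sigma_i=E_i(C)$. In case (H) with $r=2,3$ we use $\sigma_0=\sigma_1=0$ and, for $r=3$,
$$\sigma_2=\frac{\Lambda_3\Lambda_4}{3\Lambda_5}-\frac{2\Lambda_4^3}{27\Lambda_5^2}.$$

We now recover Nagoya's theorem. In both cases $V_0,\dots,V_{r-1}$ form a frame where $t\ne0$, and $t^r\partial_t=\sum f_iV_i$ with $f_i$ polynomial in $t$ [N26, §§3.1, 4.2]. By (3), the one-form with components $\alpha_i-\sigma_i$ is closed. So $I=e^{\int(\alpha-\sigma)}W$ is, up to a constant, the unique solution of
$$L_iI=(V_i+\sigma_i)I\qquad(i\ge0).\tag{4}$$
In Nagoya's gauges, $\sum f_i(\alpha_i-\sigma_i)$ is a power series in $t$. Dividing by $t^r$ and integrating gives his prefactor, a power of $t$ times $\exp\sum_{j=1}^{r-1}g_jt^{-j}$.

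### Conformal blocks

Let $r\in\{2,3\}$, and set $\Delta=0$ when $r=3$. By the PBW theorem there is a unique functional $\varphi$ on $M$ with $\varphi(v)=1$ and
$$\varphi\circ L_n=\Delta\,\delta_{n,0}\,\varphi\qquad(n\le r-2).\tag{5}$$
It extends to $\widehat M$, and every continuous $A$-linear functional satisfying (5) is a multiple of it. Put
$$\langle X\rangle=\varphi(XW)/\varphi(W),\qquad\ell_n=\langle L_n\rangle .$$
The functional $V_i\circ\varphi-\varphi\circ V_i$ satisfies (5), so it is a multiple of $\varphi$. Hence, for any word $X$ in the $L_n$,
$$V_i\langle X\rangle=\langle XL_i\rangle-\langle X\rangle\ell_i.\tag{6}$$
In particular the $\ell_i$ satisfy (3).

The *conformal block* $\mathcal F=\langle\Delta|I\rangle$ is the value on $I$ of the multiple of $\varphi$ that commutes with the $V_i$. It is characterized, up to a constant factor, by
$$V_i\log\mathcal F=\ell_i-\sigma_i.\tag{7}$$
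Cases (H) and (I) give the types $(\frac52)$ and $(3)$ when $r=3$, and the types $(0,\frac32)$ and $(0,2)$ when $r=2$.

## 4. A closed formula

Work in case (I), and adjoin $b^{\pm1}$ with $Q=b+b^{-1}$. Put
$$S(z)=2b\sum_{k=1}^r\frac{C_k}{k}z^{-k}.$$
Let $\zeta=-t/C_{r-1}+O(t^2)$ be the small root of $\sum_{k=1}^rC_kz^{r-k}$. It is a critical point of $S$. Define $\eta$ by
$$\eta^2=-\frac1{\zeta^2S''(\zeta)}=\frac{\zeta^{r-1}}{2bC_{r-1}}\,(1+O(t)).$$

Let $\mathbb E_{N,\beta}$ be the expectation on $\mathbb R^N$ for the density proportional to $\prod_{i<j}|u_i-u_j|^{2\beta}e^{-\sum u_i^2/2}$. Write $p_k$ for power sums, with $p_0=N$. Integration by parts gives
$$\mathbb E[p_{k+1}f]=\mathbb E\Big[\Big(\beta\sum_{j=0}^{k-1}p_jp_{k-1-j}+(1-\beta)kp_{k-1}\Big)f+\sum_iu_i^k\,\partial_{u_i}f\Big].$$
So the expectation of a product of power sums is a polynomial in $N$ and $\beta$. This defines it for all $N$ and $\beta$.

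**Theorem B.** *Put $N=(a-C_0)/b$, $\beta=-b^2$ and $z_i=\zeta(1+\eta u_i)$. The solution of (4) is*
$$I=e^{NS(\zeta)}\,\zeta^{-2bC_0N}\,(\zeta\eta)^{N+\beta N(N-1)}\,\mathcal G,$$
*where*
$$\mathcal G=e^{\sum C_kx_k}\;\mathbb E_{N,\beta}\Big[\prod_i(1+\eta u_i)^{-2bC_0}\exp\Big(S(z_i)-S(\zeta)+\frac{u_i^2}2+b\sum_{k\ge1}x_kz_i^k\Big)\Big]$$
*is expanded in $\eta$ and $t$.*

In particular, Nagoya's $\sum g_jt^{-j}$ is the polar part of $NS(\zeta)$. With $\mu=a-C_0$, his exponent of $t$ is $\mu\big(\frac{r+1}2(Q-\mu)-2C_0\big)$.

*Proof.* Each $\eta^2\zeta^mS^{(m)}(\zeta)$ is a power series in $t$. So $S(z_i)-S(\zeta)+u_i^2/2$ is a sum of terms $\eta^{m-2}u_i^m$, $m\ge3$, with coefficients regular in $t$. Odd powers of $\eta$ in the bracket have zero expectation. Hence $\mathcal G$ lies in the completed module, and $\mathcal G\equiv v\pmod t$.

First let $N$ be a nonnegative integer and let $\beta>0$. Put
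$$\Psi=\prod_iz_i^{-2bC_0}e^{S(z_i)}\prod_{i<j}(z_i-z_j)^{2\beta}\,\exp\sum_{k\ge1}\big(C_k+bp_k(z)\big)x_k .$$
We claim that for $n\ge0$,
$$L_n\Psi=(V_n+E_n(C))\Psi+\sum_i\partial_{z_i}\big(z_i^{n+1}\Psi\big).\tag{8}$$
Indeed, use $a=C_0+bN$, $bQ=1+b^2$ and
$$2\sum_{i<j}\frac{z_i^{n+1}-z_j^{n+1}}{z_i-z_j}=\sum_{j=0}^np_jp_{n-j}-(n+1)p_n .$$
Both sides of (8), divided by $\Psi$, then equal
$$E_n(C)+(n+1)bQp_n-\sum_{j=0}^n(2bC_j+b^2p_j)p_{n-j}+\sum_{k\ge1}kx_k(C_{k+n}+bp_{k+n}).$$

Substitute $z_i=\zeta(1+\eta u_i)$ and integrate $\Psi\,d^Nz$ term by term, reading $(u_i-u_j)^{2\beta}$ as $|u_i-u_j|^{2\beta}$. The result is a nonzero constant times the stated $I$.

The last sum in (8) is a total derivative. So is the difference between applying $V_n$ at fixed $z$ and at fixed $u$. Each coefficient of these terms is a $u_i$-derivative of a polynomial times the density, and integrates to zero. This proves (4) for these parameters.

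After the prefactor is removed, every coefficient of (4) is a polynomial in $N$ and $b^{\pm1}$. So (4) holds identically. ∎

## 5. The classical limit

Give degree $1$ to $Q,a,c_k,C_k,x_k$, and degree $2$ to $\Delta,\Lambda_n$. Call a series *semiclassical* if all its monomials have degrees in $\{2,0,-2,\dots\}$. When each variable is rescaled by $\hbar^{-\deg}$, such a series takes the form $\sum_{g\ge0}\hbar^{2g-2}F_g$.

**Theorem C.** *(a) For every $r\ge2$, the series $\Phi=\log W$ is semiclassical.*

*(b) For $r=2,3$, every $\ell_n$ is semiclassical. Hence $\log\mathcal F=\sum_{g\ge0}\hbar^{2g-2}F_g$ up to an additive constant.*

*(c) For $r=2,3$, the degree-two part of $\ell_{r-1}$ is the unique $\mathcal E\in A$ for which*
$$QY'+Y^2+\frac{\Delta}{z^2}+\frac{\mathcal E}{z^{r+1}}+\sum_{n=r}^{2r}\frac{\Lambda_n}{z^{n+2}}=0\tag{9}$$
*has a solution $Y\in B((z))[[\Lambda_{2r-1},\Lambda_{2r}]]$ whose $z^{-1}$-coefficient is $a$ and which satisfies $Y\equiv c_{r-1}z^{-r}+O(z^{1-r})\pmod{\mathfrak m}$.*

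Equation (9) is the Riccati form of the biconfluent or triconfluent Heun equation, reduced when $\Lambda_{2r}=0$. The $z^{-1}$-coefficient of $Y$ is, up to normalization, the termwise Voros period of the vanishing cycle. By (7), $\mathcal E=\sigma_{r-1}+V_{r-1}F_0$. This is the relation between accessory parameters and classical blocks proposed in [LN, INS].

*Proof.* (a) Write $\Phi=\sum c_kx_k+\sum_{m\ge1}\Phi^{(m)}$, where $\Phi^{(m)}$ has order $m$ in $(\Lambda_{2r-1},\Lambda_{2r})$. Each $\Phi^{(m)}$ is a polynomial in $x$ that vanishes at $x=0$. For $n\ge r$, the equation $L_nW=\Lambda_nW$ reads
$$\Big(K_n-\sum_{j=1}^{n-1}\partial_j\partial_{n-j}\Big)\Phi^{(m)}=\delta_{m,1}(\Lambda_n-\lambda_n)+\sum_{0<i<m}\sum_{j=1}^{n-1}\partial_j\Phi^{(i)}\,\partial_{n-j}\Phi^{(m-i)},\tag{10}$$
where
$$K_n=((n+1)Q-2a)\partial_n-2\sum_{k=1}^{r-1}c_k\partial_{n-k}+\sum_{k\ge1}kx_k\partial_{k+n}.$$
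The $K_n$ preserve degree. Their joint kernel consists of constants, because the top-weight part of $K_n$ is $-2c_{r-1}\partial_{n-r+1}$.

By induction, the right side of (10) is semiclassical. Suppose that $d$ is the largest forbidden degree occurring in $\Phi^{(m)}$. Then $d+2$ is also forbidden, so it does not occur. The degree-$d$ component is thus killed by all $K_n$. It vanishes at $x=0$, so it is zero, a contradiction.

(b) Put $\Gamma(e)=\log\varphi(e^{\sum e_kx_k}v)$, with $\deg e_k=1$, and denote $e$-derivatives by subscripts. For $m\ge1$, condition (5) for $L_{-m}$ reads
$$\sum_{k\ge1}(m+k)(c_k+e_k)\Gamma_{m+k}+\frac m2\big(2a+(m-1)Q\big)\Gamma_m-\frac14\sum_{j=1}^{m-1}j(m-j)\big(\Gamma_j\Gamma_{m-j}+\Gamma_{j,m-j}\big)=0.$$
For $m=0$ the last two terms are replaced by $a(Q-a)-\Delta$. For $r=3$ and $m=-1$ they are replaced by $2(Q-a)(c_1+e_1)$.

Give $e_k$ weight $k$. Solving for $c_{r-1}\Gamma_{m+r-1}$ expresses all derivatives of the weight-$w$ part of $\Gamma$ through parts of lower weight. By induction, $\Gamma$ is semiclassical. So, for the expectation $f\mapsto\varphi(fv)$, a joint cumulant of $n$ variables $x_k$ has degrees in $2-n-2\mathbb Z_{\ge0}$.

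We use the Leonov–Shiryaev formula [LS]. The joint cumulant of $l$ monomials is a sum over those set partitions $\pi$ of their $n$ factors that connect the monomials. Each term is the product of the cumulants of the blocks of $\pi$. Connectedness forces $n-|\pi|\ge l-1$. Therefore a joint cumulant of homogeneous polynomials $f_1,\dots,f_l$ has degrees in
$$\textstyle\sum_i\deg f_i-2(l-1)-2\mathbb Z_{\ge0}.\tag{11}$$

Now put $\mathbf E(f)=\varphi(fW)/\varphi(W)$. Its cumulants are obtained by inserting $m$ further arguments $\Phi-\sum c_kx_k$, dividing by $m!$, and summing over $m$. The sum converges $\mathfrak m$-adically. By (a), these cumulants also satisfy (11).

Let $j_k=J_kW/W$. Its degrees are odd and at most $1$. We have
$$\ell_n=\mathbf E\Big((n+1)Qj_n-\sum_{k\in\mathbb Z}j_kj_{n-k}-\sum_{0<k<n}\partial_k\partial_{n-k}\Phi\Big),\tag{12}$$
which is semiclassical by (11). The statement about $\mathcal F$ follows from (7), since the $V_i$ preserve degree and the $\sigma_i$ have degree two.

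(c) Let $y_k$ be the degree-one part of $\mathbf E(j_k)$, so that $y_0=a$. By (11) and (12), the degree-two part of $\ell_n$ is $(n+1)Qy_n-\sum_ky_ky_{n-k}$. Hence $Y=\sum_ky_kz^{-k-1}$ is a solution of the required kind.

Suppose that two such pairs $(Y,\mathcal E)$ and $(\widetilde Y,\widetilde{\mathcal E})$ agree modulo $\mathfrak m^k$. Subtract their equations and reduce modulo $\mathfrak m^{k+1}$. If $Y-\widetilde Y$ is nonzero there, its lowest term in $z$ must be $(\widetilde{\mathcal E}-\mathcal E)z^{-1}/(2c_{r-1})$. But its $z^{-1}$-coefficient is zero. So the pairs agree modulo $\mathfrak m^{k+1}$. ∎

## 6. Painlevé tau functions

Let $Q=0$, $b^2=-1$ and $r\in\{2,3\}$. Put
$$\nu=ba,\qquad\gamma=2bc_{r-1},\qquad\gamma_k=2bC_k,\qquad\theta=\gamma_0/2 .$$
Then $\gamma^2=4\Lambda_{2r-2}$, $N=\theta-\nu$ and $E_n(C)=\frac14\sum_j\gamma_j\gamma_{n-j}$. We treat $\nu$ as an indeterminate and display the dependence on it.

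**Theorem D.** *For each of the four types there is a power series $\rho(\nu)$ in $t$, with coefficients polynomial in $\nu$, whose leading term is as follows.*

| type | leading term of $\rho(\nu)$ |
|---|---|
| $(\frac52)$ | $-\nu\,\Lambda_5^2/\gamma^5$ |
| $(3)$ | $\nu(\nu-\theta)\,\gamma_3^4/\gamma_2^6$ |
| $(0,\frac32)$ | $(\nu^2-\Delta)\,\Lambda_3^2/\gamma^6$ |
| $(0,2)$ | $(\nu^2-\Delta)(\nu-\theta)\,\gamma_2^3/\gamma_1^6$ |

*(a) The constant factors in the blocks can be chosen so that, for all $n\in\mathbb Z$,*
$$\mathcal F_{\nu+n+1}\mathcal F_{\nu+n-1}=\rho(\nu+n)\,\mathcal F_{\nu+n}^2 .$$

*(b) For any such choice, put*
$$\tau=\sum_{n\in\mathbb Z}\xi^n\mathcal F_{\nu+n},\qquad\kappa_1=\sigma_{r-1}+V_{r-1}\log\tau,\qquad\kappa_{j+1}=V_{r-1}\kappa_j .$$
*Then*
$$(\kappa_3-2\Lambda_6)^2+2\det\begin{pmatrix}2q_4&q_3&\kappa_2\\q_3&2(q_2-\kappa_2)&q_1\\\kappa_2&q_1&2q_0\end{pmatrix}=0.\tag{13}$$
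*Here $(q_4,\dots,q_0)$ equals $(\Lambda_6,\Lambda_5,\Lambda_4,\Lambda_3,\kappa_1)$ for $r=3$ and $(\Lambda_4,\Lambda_3,\Lambda_2,\kappa_1,\Delta)$ for $r=2$. For $r=2$ we have $\Lambda_6=0$.*

The Fourier sum has the following meaning. Define $w_n$ by $w_0=w_1=1$ and $w_{n+1}w_{n-1}=\rho(\nu+n)w_n^2$. Each $w_n$ is a product of $n(n-1)/2$ shifts of $\rho$. By (a),
$$\tau=\mathcal F_\nu\sum_nw_n\Xi^n,\qquad\Xi=\xi\,\mathcal F_{\nu+1}/\mathcal F_\nu .$$
The last sum is a power series in $t$ whose coefficients are Laurent polynomials in $\Xi$. The derivatives of $\mathcal F_\nu$ and $\Xi$ are given by (7).

### Equation (13) in standard form

In case (I), write $\partial=\partial/\partial\gamma_1$, $h=\partial\log\tau$ and $R=\partial h$. Then $V_{r-1}=\gamma_r\partial$.

For $r=3$ we have $\kappa_1=\frac14\gamma_1^2+\theta\gamma_2+\gamma_3h$, $\kappa_2=\frac12\gamma_1\gamma_3+\gamma_3^2R$ and $\kappa_3=2\Lambda_6+\gamma_3^3\partial R$. Expanding (13) and dividing by $\gamma_3^4$ gives
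$$\gamma_3^2(\partial R)^2=(\theta+\gamma_2R)^2+4\gamma_3R\,(h-\gamma_1R-\gamma_3R^2).\tag{14}$$

For $r=2$ we have $\kappa_1=\theta\gamma_1+\gamma_2h$, $\kappa_2=\theta\gamma_2+\gamma_2^2R$ and $\kappa_3=\gamma_2^3\partial R$. Equation (13) becomes
$$\gamma_2^2(\partial R)^2=(h-\gamma_1R)^2-4R\big((\theta+\gamma_2R)^2-\Delta\big).\tag{15}$$

Homogeneity under $V_0$ lets us fix the top parameter. The series then become large-time expansions, and we obtain the usual $\sigma$-forms.

* Type $(3)$: take $\gamma_3=2$, $T=\gamma_1-\gamma_2^2/8$ and $H=h+\theta\gamma_2/4$. This gives Painlevé II, $H''^2+4H'^3+2H'(TH'-H)=\theta^2/4$.
* Type $(0,\frac32)$: take $\Lambda_3=-\frac12$, $T=-2\Lambda_2$ and $H=\kappa_1$. This gives the same equation with right side $\Delta$.
* Type $(0,2)$: take $\gamma_2=1$, $T=\gamma_1$ and $H=h$. This gives Painlevé IV, $H''^2=(TH'-H)^2-4H'\big((H'+\theta)^2-\Delta\big)$.

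Type $(\frac52)$ is treated in the proof of Corollary E.

### Proof of Theorem D

Put $\rho_0(\nu)=-\nu/\gamma$ for $r=3$, and $\rho_0(\nu)=(\nu^2-\Delta)/\gamma^2$ for $r=2$. In the universal ring $A$, define
$$\rho(\nu)=-\rho_0(\nu)\;\big(\partial_{x_1}^2\log W_\nu\big)\big|_{x=0}\;\frac{\varphi_{\nu+1}(W_{\nu+1})\,\varphi_{\nu-1}(W_{\nu-1})}{\varphi_\nu(W_\nu)^2}\ \in\mathfrak m.\tag{16}$$
We first work in case (I) at special parameters, and then interpolate.

**Step 1. The blocks are coefficients of a Hankel determinant.**

Fix integers $K\ge1$ and $\alpha\ge0$, with $\alpha=0$ if $r=3$. Specialize $\theta=K+\alpha/2$ and $\Delta=\alpha^2/4$. We use two formal expansions of
$$\int f(y)\,y^\alpha\exp\Big(\sum_{k=1}^r\gamma_ky^k/k\Big)dy .$$

* To define $\mu_{\rm out}(f)$, put $\bar\gamma_k=2b\,\iota(c_k)$. Write the weight as $y^\alpha\exp(\sum_{k<r}\bar\gamma_ky^k/k)$ times a power series in $t$. Evaluate term by term as Gaussian integrals if $r=3$, and as Gamma integrals if $r=2$.
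* Put $\mu_{\rm in}(f)=\int f(1/z)z^{-\alpha-2}e^{S(z)}dz$, expanded at $\zeta$ as in §4.

The values of each functional are Laurent series in $t$ times one elementary prefactor. We treat the two prefactors as indeterminates with their given logarithmic derivatives, so that we work in a differential domain.

Termwise integration by parts shows that both functionals satisfy $\partial\mu(y^j)=\mu(y^{j+1})$ and
$$\begin{aligned}\mu\big(f'+(\gamma_1+\gamma_2y+\gamma_3y^2)f\big)&=0&&(r=3),\\ \mu\big(yf'+(\alpha+1+\gamma_1y+\gamma_2y^2)f\big)&=0&&(r=2).\end{aligned}\tag{17}$$
The same holds for $\mu=\mu_{\rm in}+\xi\mu_{\rm out}$. Put $D_n=\det(\mu(y^{j+k}))_{0\le j,k<n}$. Heine's formula gives
$$D_K=\sum_{m=0}^K\xi^mZ_m,\qquad Z_m=\frac1{m!\,N!}\big(\mu_{\rm out}^{\otimes m}\otimes\mu_{\rm in}^{\otimes N}\big)\prod_{1\le i<j\le K}(y_i-y_j)^2,$$
where $N=K-m$.

Fix $m$ and put $\nu=m+\alpha/2$. Let $p_k$ be the power sums of $y_1,\dots,y_m$, and let $\varpi=\prod_{i<j\le m}(y_i-y_j)^2\prod_jy_j^\alpha$. For $F$ in the completed Fock module, define termwise
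$$\widehat\varphi(F)=\frac1{m!}\int\varpi\;F\big|_{x_k=2bp_k/k}\;d^my .$$
Under this substitution,
$$L_{-n}=2\nu p_n+\sum_{j=1}^{n-1}p_jp_{n-j}+\sum_kkp_{n+k}\partial_{p_k}\qquad(n\ge1),$$
$$L_0-\Delta=m(m+\alpha)+\sum_kkp_k\partial_{p_k},\qquad L_1=\nu\,\partial_{p_1}+\sum_{k\ge2}kp_{k-1}\partial_{p_k}.$$
Thus, for $n\ge2-r$, the operator $L_{-n}-\Delta\delta_{n,0}$ acts as $F\mapsto\varpi^{-1}\sum_j\partial_{y_j}(y_j^{n+1}\varpi F)$. So $\widehat\varphi$ satisfies (5). It also commutes with the $V_i$, by differentiation under the integral sign.

It follows that $\widehat\varphi=D_m^0\varphi_\nu$, where $D^0_m$ is the Hankel determinant of the unperturbed Gaussian or Gamma weight. The Hermite and Laguerre recurrences give
$$D^0_{m+1}D^0_{m-1}/(D^0_m)^2=\iota\rho_0(\nu).$$

Let $I_N=\frac1{N!}\int\Psi\,d^Nz$, with $\Psi$ as in §4. The substitution turns $\exp(b\sum_kx_kz_i^k)$ into $\prod_j(1-z_iy_j)^2$. The product
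$$\prod_{i<j}(z_i-z_j)^2\prod_{i,j}(1-z_iy_j)^2\prod_{i<j}(y_i-y_j)^2$$
equals $\prod_iz_i^{2K-2}$ times the squared Vandermonde determinant of the $K$ points $1/z_i$ and $y_j$. Since $2bC_0=2K+\alpha$, we obtain $Z_m=\widehat\varphi(I_N)$. Theorem B now gives
$$(V_i+\sigma_i)^kZ_m=\iota\langle L_i^k\rangle_\nu\,Z_m.\tag{18}$$

By Heine's formula, $e^{-\sum C_kx_k}I_N$ is the $N\times N$ Hankel determinant of the weight $z^{-2\theta}\exp(S(z)+b\sum x_kz^k)$. Jacobi's determinant identity gives
$$I_{N+1}I_{N-1}/I_N^2=-\partial_{x_1}^2\log I_N .$$
Also $I_N=I_N|_{x=0}\cdot\iota W_\nu$, by Theorems A and B. Comparing with (16),
$$Z_{m+1}Z_{m-1}/Z_m^2=\iota\rho(\nu)\qquad(0<m<K).\tag{19}$$

**Step 2. The determinant $D_K$ satisfies (13).**

For convergent integrals this is classical [Ok, Ma]. We give an algebraic proof that covers formal functionals.

Each $D_n$ is nonzero, as its top coefficient in $\xi$ shows. So monic orthogonal polynomials $\pi_n$ exist over the fraction field, with
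$$y\pi_n=\pi_{n+1}+d_n\pi_n+R_n\pi_{n-1},\qquad R_0=0 .$$
Put $h_n=\partial\log D_n$. The standard Toda relations are
$$\pi_n=y^n-h_ny^{n-1}+\cdots,\qquad h_{n+1}-h_n=d_n,\qquad\partial h_n=R_n,\qquad\partial R_n=R_n(d_n-d_{n-1}).$$
Apply (17) to $f=\pi_n^2$ and to $f=\pi_n\pi_{n-1}$.

For $r=3$ this gives
$$\gamma_1+\gamma_2d_n+\gamma_3(R_n+R_{n+1}+d_n^2)=0,\qquad n+\gamma_2R_n=-\gamma_3R_n(d_n+d_{n-1}).$$
Put $X_n=R_n(\gamma_1+\gamma_3R_n-\gamma_3d_nd_{n-1})$. These relations give
$$X_n=nd_n-\gamma_3R_nR_{n+1},\qquad X_{n+1}=(n+1)d_n-\gamma_3R_nR_{n+1}.$$
Hence $X_{n+1}-X_n=d_n$, and so $X_n=h_n$. At $n=K=\theta$, the right side of (14) is therefore $\gamma_3^2R_K^2(d_K-d_{K-1})^2$. This equals the left side.

For $r=2$, put $X_n=n+\alpha/2+\gamma_2R_n$ and $Y_n=\gamma_1+\gamma_2d_n$. The two relations are
$$X_n+X_{n+1}=-d_nY_n,\qquad h_n-\gamma_1R_n=-R_n(Y_n+Y_{n-1}).$$
Subtracting consecutive instances of the second relation gives
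$$d_n(X_{n+1}-X_n)=R_nY_{n-1}-R_{n+1}Y_{n+1}.$$
Multiply by $-Y_n$, use the first relation, and sum over $n$. The result is $X_n^2-\alpha^2/4=R_nY_nY_{n-1}$. At $n=K$, the right side of (15) is therefore $R_K^2(Y_K-Y_{K-1})^2$. This equals the left side.

**Step 3. Interpolation.**

For each $k\ge1$, consider the points
$$(\nu,\theta,\Delta)=\big(m+\tfrac\alpha2,\ m+N+\tfrac\alpha2,\ \tfrac{\alpha^2}4\big),\qquad m,N\ge k.\tag{20}$$
They are Zariski dense in $\mathbb C^3$ if $r=2$, and in the plane $\Delta=0$ if $r=3$. Each $t$-coefficient of an element of $A_I$ is polynomial in $\nu,\theta,\Delta$.

By (18) and (19), the identity
$$V_i\rho(\nu)=\big(\ell_i(\nu+1)+\ell_i(\nu-1)-2\ell_i(\nu)\big)\rho(\nu)\tag{21}$$
holds at the points (20) after applying $\iota$. By density it holds in $A_I$, and by Lemma 2 it holds in $A$.

It therefore holds in both cases (H) and (I). It says that $\mathcal F_\nu(\mathcal F_{\nu+1}/\mathcal F_\nu)^nw_n$ solves (7) with parameter $\nu+n$. Step 4 shows that $\rho\ne0$ in both cases, so (a) follows.

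For (b), define the universal series
$$\tau_j=\sum_{n\in\mathbb Z}w_n\Xi^n\langle L_{r-1}^j\rangle_{\nu+n}\ \in B[\Xi^{\pm1}][[\Lambda_{2r-1},\Lambda_{2r}]].$$
By (6) and (7), $(V_{r-1}+\sigma_{r-1})^j\tau=\mathcal F_\nu\tau_j$ in both cases. So $\kappa_1,\kappa_2,\kappa_3$ are the cumulants associated with the moments $\tau_j/\tau_0$.

Multiplying (13) by $\tau_0^6$ turns it into $\mathcal P(\tau_0,\dots,\tau_3)=0$. Here $\mathcal P$ is a homogeneous polynomial of degree six with coefficients in $A$.

Fix $k$, apply $\iota$, and specialize to a point (20). Modulo $t^k$, the terms of $\tau_j$ with $|n|>k$ vanish. We may therefore replace $\tau_j$ by its partial sum over $-m\le n\le N$.

By (18) and (19), this partial sum, evaluated at $\Xi=\xi Z_{m+1}/Z_m$, equals
$$\xi^{-m}Z_m^{-1}\,(V_{r-1}+\sigma_{r-1})^jD_K .$$
Step 2 and the homogeneity of $\mathcal P$ show that $\mathcal P$ vanishes on the partial sums. It does so identically in $\xi$, and hence identically in $\Xi$.

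Thus $\iota\mathcal P(\tau_0,\dots,\tau_3)$ vanishes modulo $t^k$ at all points (20). By density it vanishes modulo $t^k$ identically. Since $k$ is arbitrary, it is zero.

Apply Lemma 2 to each coefficient of $\Xi^n$. This gives $\mathcal P(\tau_0,\dots,\tau_3)=0$ in the universal ring. Specializing to (H) and (I) proves (b).

**Step 4. The leading terms.**

Since $\varphi(W)\equiv1\pmod{\mathfrak m}$, it remains to compute $-\partial_{x_1}^2\log W$ at $x=0$.

In case (I) use Theorem B. The variance of $\sum u_i$ is $N$, so the leading term is that of $N\zeta^2\eta^2$, namely
$$(\theta-\nu)\,(-\gamma_r/\gamma_{r-1})^{r+1}/\gamma_{r-1}.$$

In case (H) we solve (10), whose solution is unique. For $m=1$, take $\Phi^{(1)}=t\sum_{k\le r}\phi_kx_k$. The equations are triangular in the $\phi_k$ and give $\phi_r=-1/(2c_{r-1})$.

For $m=2$, take $\Phi^{(2)}=t^2\big(\sum_{k\le r+1}\psi_kx_k+\frac12\psi x_1^2\big)$. The equation with $n=2r$ gives $-2c_{r-1}\psi_{r+1}=\phi_r^2$. The $x_1$-coefficient of the equation with $n=r$ gives $2c_{r-1}\psi=\psi_{r+1}$. The remaining equations are triangular in $\psi_1,\dots,\psi_r$.

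Hence $-\psi=1/(16c_{r-1}^4)=\gamma^{-4}$, and the leading term is $t^2/\gamma^4$. In both cases, multiplying by $\rho_0$ gives the table. ∎

### Proof of Corollary E

Take $r=3$ in case (H). Put $u=(4/\Lambda_5)^{1/5}$ and
$$T=\frac{u^3}2\Big(\Lambda_3-\frac{\Lambda_4^2}{3\Lambda_5}\Big),\qquad s=-\frac{\gamma^5}{\Lambda_5^2}\Big(1-\frac{3\Lambda_3\Lambda_5}{\Lambda_4^2}\Big)^{5/4}.$$
Then $s^4=16(-24T)^5$. The fields $V_0$ and $V_1$ kill $T$, and by (7) they kill $\mathcal F$. So $\mathcal F$ depends only on $T$, and $V_2=2u^{-2}\partial_T$ on such functions. This gives
$$\kappa_1=\sigma_2+2u^{-2}H,\qquad\kappa_2=\tfrac13\Lambda_4+4u^{-4}H',\qquad\kappa_3=8u^{-6}H''.$$
The left side of (13) becomes $64u^{-12}(H''^2+4H'^3+2TH'-2H)$.

To find the form of the block, restrict to $\Lambda_3=0$. There $V_2s=60\gamma$, $\sigma_2=\gamma s/864$ and $\ell_2=\nu\gamma+O(t)$. By homogeneity, $\ell_2/\gamma\in\mathbb C[\nu][[s^{-1}]]$. Equation (7) gives
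$$\partial_s\log\mathcal F=-\frac s{51840}+\frac\nu{60}+O(s^{-1}).$$
So $\mathcal F_\nu$ is a constant times a series $\mathcal B(\nu,s)$ of the stated form, with $e(\nu)$ and $\mathcal B_k(\nu)$ polynomial in $\nu$.

By (21), $\mathcal B(\nu+1,s)\mathcal B(\nu-1,s)/\mathcal B(\nu,s)^2$ is a constant multiple of $\rho(\nu)=\nu s^{-1}+\cdots$. Comparing leading coefficients shows that it equals $\rho(\nu)/\nu$.

Finally, $G(2+\nu)G(\nu)/G(1+\nu)^2=\nu$. So $\mathcal F_\nu=G(1+\nu)\mathcal B(\nu,s)$ has the normalization of Theorem D(a), and Theorem D(b) applies. ∎
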